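\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\def\Hdepth{\operatorname{Hdepth}}
\def\decHdepth{\operatorname{decHdepth}}
\def\depth{\operatorname{depth}}
\def\reg{\operatorname{reg}}
\def\Spec{\operatorname{Spec}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\cL{{\mathcal L}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Hilbert depth is not computable]{Hilbert depth of $\ZZ$-graded modules\\ over polynomial rings is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

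\begin{document}

\begin{abstract}
Let $R=K[X_1,\dots,X_n]$ be a polynomial ring with a positive $\ZZ$-grading. The Hilbert depth of a finitely generated graded $R$-module is the largest depth of a module with the same Hilbert series. For the standard grading it has an arithmetical description and is easy to compute. We prove that for general positive gradings it cannot be computed by any algorithm. This holds over every field, already for one fixed graded ring, and also for one fixed quadratic monomial ideal if the degree of a single variable is allowed to vary. In fact, every recursively enumerable set can be expressed in terms of Hilbert depth. As a consequence, the Castelnuovo-Mumford regularity needed to attain the Hilbert depth has no computable bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of the restrictions that the Hilbert series $H_M(t)$ imposes on the homological invariants of a finitely generated graded module $M$ over $R=K[X_1,\dots,X_n]$, where $K$ is a field. Our reference for commutative algebra is Bruns and Herzog \cite{BH}. The optimal restriction on depth is the \emph{Hilbert depth} $\Hdepth M$, the maximum of $\depth N$ over all $N$ with $H_N=H_M$. For the standard grading Uliczka \cite{U} identified it with the largest $r$ such that $(1-t)^rH_M(t)$ has nonnegative coefficients. Algorithms were given by Popescu \cite{P} and by Bruns, Moyano-Fern\'andez and Uliczka \cite{BMU}, who also solved the analogous problem for regularity.

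It is stressed in \cite{BMU} that the situation is much harder if the variables have arbitrary positive degrees. For two variables, Moyano-Fern\'andez and Uliczka \cite{MU} characterized positive Hilbert depth by linear inequalities attached to a numerical semigroup. For any number of variables, Katth\"an, Moyano-Fern\'andez and Uliczka described the Hilbert series up to a scalar factor \cite{KMU1}, and they found linear inequalities that are necessary, but in general not sufficient, for a given depth \cite{KMU2}. A general description of Hilbert depth has been missing.

Our aim is to show that no effective description exists. For every sufficiently large $r$ and every recursively enumerable set $A\subset\NN$ we construct a positively $\ZZ$-graded polynomial ring, a module $M$ and integers $b,L$ such that
$$
\Hdepth\bigl(M\oplus K(-b-kL)\bigr)\ge r\quad\Longleftrightarrow\quad k\in A .
$$
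Thus one cannot decide in which degrees a copy of the residue field may be added to $M$ if the Hilbert depth is to be at least $r$. The same phenomenon occurs for rings $R/I$ with $I$ generated by quadratic monomials. The precise statements are Theorems \ref{thm:main} and \ref{thm:monomial}.

There is a second notion of Hilbert depth, defined by Bruns, Krattenthaler and Uliczka \cite{BKU} in terms of Hilbert decompositions and modelled on Stanley depth. For the fine $\ZZ^n$-grading it is computable, as shown by Ichim and Moyano-Fern\'andez \cite{IM} following the work of Herzog, Vladoiu and Zheng \cite{HVZ} on Stanley depth. Our theorems hold for both notions.

The undecidability comes from Hilbert's tenth problem \cite{Ma}. Its translation into linear conditions on polynomials in one variable is not new. Narendran \cite{Na} proved that linear equations over $\NN[t]$ are undecidable, and Dong \cite{D} did the same for linear equations over $\ZZ[t,t^{-1}]$ in which some unknowns must be monomials. From \cite{D} we take the idea of expressing multiplication by a congruence modulo $(1-t)^3$. The search for a Hilbert decomposition is a linear problem over $\NN[t]$ as well, but its coefficients are of the very special form $1/\prod(1-t^{d_i})$. The work lies in showing that these coefficients suffice, and that arbitrary modules do no better than decompositions.

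Our main tool is a class of Hilbert functions supported on a sparse union of arithmetic progressions. For them, depth $\ge r$ amounts to inequalities
$$
\Delta^r\delta_\ell\ge -c_\ell
$$
for integer sequences $\delta_\ell$, one on each progression $\ell$, together with equations at the degrees where progressions meet. Since $c_\ell>0$, these inequalities leave some room in every degree. The point is that for large $r$ integer sequences are unable to use it. This yields two rigid devices: one copies a signal without error, and the other tests divisibility by $(1-t)^3$.

Section \ref{sect:lines} translates Hilbert depth into such systems of inequalities. The two devices are constructed in Section \ref{sect:rigid} and are connected with each other in Section \ref{sect:circ}. Section \ref{sect:main} contains the main theorems and the consequence for regularity.

\section{Hilbert depth and networks}\label{sect:lines}

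All modules are finitely generated and graded, and $\mm=(X_1,\dots,X_n)$. A \emph{Hilbert decomposition} of $M$ is a finite direct sum of shifted retracts $K[X_i:i\in F](-a)$ of $R$ that has the Hilbert series of $M$. Its depth is the least of the numbers $|F|$.

\begin{definition}
We set
$$
\Hdepth M=\max\{\depth N: H_N=H_M\}.
$$
The \emph{decomposition Hilbert depth} $\decHdepth M$ is the same maximum, taken only over the Hilbert decompositions $N$ of $M$.
\end{definition}

Clearly $\decHdepth M\le\Hdepth M$. We write $a^*(N)$ for the largest degree in which one of the modules $H^i_\mm(N)$ is nonzero.

It is convenient to allow rational degrees. They will always lie in $\frac1L\ZZ$ for some $L$, and multiplication by $L$ restores a $\ZZ$-grading. A function $x$ on $\QQ$ is identified with the series $\sum_u x(u)t^u$. Throughout, $r\ge3$ is an integer.

A \emph{point} is a coset of $\ZZ$ in $\QQ$. A \emph{line of order} $m\ge2$ is a coset of $\frac1m\ZZ$; it consists of $m$ points. A \emph{sequence} on a line $\ell$ of order $m$ is a function $x:\QQ\to\ZZ$ that vanishes outside $\ell\cap[0,\infty)$. Its difference is
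$$
\Delta x=(1-s)\,x,\qquad s=t^{1/m}.
$$

\begin{definition}
Let $\cL$ be a finite set of lines with union $|\cL|$. The orders of its members are called the orders of $\cL$. We say that $\cL$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] every line in $|\cL|$ whose order is an order of $\cL$ belongs to $\cL$;
\item[(A2)] $|\cL|$ contains no coset of $\frac1m\ZZ+\frac1{m'}\ZZ$ for orders $m\ne m'$ of $\cL$.
\end{itemize}
The polynomial ring $R(\cL)$ has $2r+1$ variables of degree $1/m$ for each order $m$ of $\cL$. These variables generate a retract $R_m=R(\cL)/\pp_m$.
\end{definition}

On an admissible set of lines the two notions of Hilbert depth can be handled together:

\begin{proposition}\label{prop:lines}
Let $\cL$ be admissible, and let $M$ be an $R(\cL)$-module whose Hilbert function $h$ vanishes outside $|\cL|\cap[0,\infty)$. Then the following are equivalent:
\begin{itemize}
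\item[(a)] $\Hdepth M\ge r$;
\item[(b)] $\decHdepth M\ge r$;
\item[(c)] $h=\sum_{\ell\in\cL}x_\ell$, where $x_\ell$ is a sequence on $\ell$ that satisfies $\Delta^rx_\ell\ge0$ and eventually agrees on $\ell$ with a polynomial of degree $\le2r$.
\end{itemize}
If $H_N=H_M$ and $\depth N\ge r$, then the $x_\ell$ can be chosen to agree with their polynomials in all degrees $>a^*(N)$.
\end{proposition}

\begin{proof}
The implication (b) $\Rightarrow$ (a) is trivial.

(a) $\Rightarrow$ (c). Let $H_N=H_M$ and $\depth N\ge r$. If $\pp$ is an associated prime of $N$, then $N$ contains a shifted copy of $R/\pp$. Suppose that two variables of different degrees $1/m$ and $1/m'$ lie outside $\pp$. Then $h$ is positive on a set $a+\frac1m\NN+\frac1{m'}\NN$. Since $|\cL|$ is invariant under translation by $\ZZ$, this contradicts (A2). Hence the support of $N$ is contained in the union of the subspaces $V(\pp_m)$.

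Now we use the argument behind Hartshorne's connectedness theorem. The $V(\pp_m)$ are pairwise disjoint in $U=\Spec R\setminus\{\mm\}$, and $N=\Gamma(U,\tilde N)$ because $\depth N\ge2$. Therefore $N$ is the direct sum of its graded submodules $H^0_{\pp_m}(N)$. The summand $H^0_{\pp_m}(N)$ is finite over the subring $R_m$, and its local cohomology can be computed over $R_m$. As an $R_m$-module it splits further into summands $N_\ell$, where $N_\ell$ collects the degrees in a line $\ell$ of order $m$.

Each nonzero $N_\ell$ has depth $\ge r$ over $R_m$, and $a^*(N_\ell)\le a^*(N)$. Up to scaling, $R_m$ is standard graded. After an extension of $K$ there is an $N_\ell$-regular sequence of $r$ linear forms, so the Hilbert function $x_\ell$ of $N_\ell$ satisfies $\Delta^rx_\ell\ge0$. In particular $x_\ell$ is eventually positive on $\ell$, and $\ell\in\cL$ by (A1). In degrees $>a^*(N_\ell)$ it agrees with the Hilbert polynomial (\cite{BH}, 4.4.3).

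(c) $\Rightarrow$ (b). Write $\Delta^rx_\ell=t^a\sum_{j\ge0}y_js^j$. For large $J$ the forward differences $g_0,\dots,g_r$ of $(y_j)$ at $J$ are nonnegative integers, and $y_j=\sum_ig_i\binom{j-J}{i}$ for $j\ge J$. Thus
$$
x_\ell=t^a\sum_{j<J}\frac{y_js^j}{(1-s)^r}+t^a\sum_{i=0}^r\frac{g_is^{J+i}}{(1-s)^{r+i+1}}.
$$
This is the Hilbert series of a sum of shifted retracts of $R_m$ of dimension $\ge r$.
\end{proof}

Condition (c) imposes an equation at every point of $|\cL|$. We want to be able to drop some of these equations.

\begin{definition}\label{def:network}
A \emph{network} consists of
\begin{itemize}
\item[(i)] a finite set $\cL$ of lines that satisfies (A1), and in which every line has a point lying on no other line;
\item[(ii)] a positive integer $c_\ell$, the \emph{capacity}, for every $\ell\in\cL$;
\item[(iii)] a set of points of $|\cL|$, called \emph{free}.
\end{itemize}
A \emph{source} is a finitely supported function $\eps:|\cL|\cap[0,\infty)\to\NN$ that vanishes on the free points. An \emph{$\eps$-state} is a family of finitely supported sequences $\delta_\ell$ on the lines $\ell\in\cL$ such that
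$$
\Delta^r\delta_\ell\ge-c_\ell\quad\text{for all }\ell,\qquad
\sum_\ell\delta_\ell=\eps\quad\text{outside the free points.}
$$
It is \emph{tame} if moreover $\Delta^r\delta_\ell\le c_\ell$ for all $\ell$.
\end{definition}

\begin{proposition}\label{prop:network}
For every network there are an admissible set $\cL'\supset\cL$ and an $R(\cL')$-module $M$, a direct sum of shifted copies of the $R_m$, with the following properties. Let $\eps$ be any source and $M_\eps=M\oplus\bigoplus_uK(-u)^{\eps(u)}$.
\begin{itemize}
\item[(a)] If there is a tame $\eps$-state, then $\decHdepth M_\eps\ge r$.
\item[(b)] If $H_N=H_{M_\eps}$ and $\depth N\ge r$, then there is an $\eps$-state that vanishes in all degrees $>a^*(N)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $G=\frac1{L_1}\ZZ\supset|\cL|$, and distinct primes $\pi_f\nmid L_1$, one for each free point $f$. Let $\cL'$ arise from $\cL$ by adding, for each $f$, the line $\lambda_f$ of order $\pi_f$ through $f$. The other points of $\lambda_f$ have distinct classes in $\QQ/G$, each of order $\pi_f$. So they lie on no other line of $\cL'$.

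We check that $\cL'$ is admissible. A line of order $\pi_f$ in $|\cL'|$ has a point whose class in $\QQ/G$ has order divisible by $\pi_f$. Hence it meets $\lambda_f$ and equals $\lambda_f$. A line in $|\cL'|$ whose order is an order of $\cL$ lies in one coset of $G$. Every coset other than $G$ contains at most one point of $|\cL'|$, so the line lies in $|\cL'|\cap G=|\cL|$. This proves (A1).

By (A1), a coset of $\frac1m\ZZ+\frac1{m'}\ZZ$ in $|\cL'|$ would be a union of members of $\cL'$ of order $m$, and also of members of order $m'$. If $m$ and $m'$ are both orders of $\cL$, this contradicts Definition \ref{def:network}(i). If $m=\pi_f$, it gives $m'>1$ members of order $\pi_f$, whereas there is only one. This proves (A2).

For $\ell\in\cL'$ let $a_\ell$ be the least nonnegative element of $\ell$, and put
$$
\varphi_\ell=\frac{c_\ell\,t^{a_\ell}}{(1-s)^{r+1}}\quad(\ell\in\cL),\qquad
\varphi_\ell=\frac{C\,t^{a_\ell}}{(1-s)^{2r+1}}\quad(\ell\in\cL'\setminus\cL),
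$$
where $C$ is a large integer. Each $\varphi_\ell$ is polynomial on $\ell\cap[0,\infty)$. It is the Hilbert function of a sum of shifted copies of $R_m$ if $\ell\notin\cL$, and of a retract of $R_m$ with $r+1$ variables if $\ell\in\cL$. (Here and in the statement we count such retracts among the copies of the $R_m$.) Let $M$ be the direct sum of all these modules.

(a) Let $(\delta_\ell)$ be a tame $\eps$-state. Define $\delta_{\lambda_f}$ to be $-\sum_{\ell\in\cL}\delta_\ell$ on $f$ and $0$ elsewhere. Then the sequences $x_\ell=\varphi_\ell+\delta_\ell$, $\ell\in\cL'$, add up to the Hilbert function of $M_\eps$. For $\ell\in\cL$ we have $\Delta^r\varphi_\ell=c_\ell$ on $\ell\cap[0,\infty)$. Hence $\Delta^rx_\ell\ge0$, and tameness gives $|\delta_\ell|\le\varphi_\ell$. It follows that
$$
|\Delta^r\delta_{\lambda_f}(u)|\le C_1(u+1)^r,\qquad\text{whereas}\qquad
\Delta^r\varphi_{\lambda_f}(u)\ge C\,C_2(u+1)^r
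$$
for $u\in\lambda_f\cap[0,\infty)$. The constants $C_1,C_2>0$ do not depend on $C$, $\eps$ or the state. With $C\ge C_1/C_2$, condition (c) of Proposition \ref{prop:lines} holds.

(b) Take the $x_\ell$, $\ell\in\cL'$, from Proposition \ref{prop:lines} and set $\delta_\ell=x_\ell-\varphi_\ell$. Then $\sum_{\ell\in\cL'}\delta_\ell=\eps$, and $\Delta^r\delta_\ell\ge-c_\ell$ for $\ell\in\cL$. Each $\delta_\ell$ is given by a polynomial in the nonnegative degrees $>a^*(N)$, and it remains to see that these polynomials vanish. For $\lambda_f$ this follows by looking at a point of $\lambda_f$ other than $f$. For $\ell\in\cL$ it then follows by looking at a point of $\ell$ that lies on no other line of $\cL$.
\end{proof}

\section{Segments and counters}\label{sect:rigid}

Over the reals the inequalities $\Delta^r\delta\ge-c$ hold for every sufficiently small $\delta$. Over the integers they can be very restrictive.

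\begin{example}
The coefficients of $(x+ys)(1-s)^3$ are $x$, $y-3x$, $3x-3y$, $3y-x$ and $-y$. For integers $x,y$ they are all $\ge-2$ if and only if $x=y\in\{0,\pm1\}$. So the inequalities force an equation.
\end{example}

We need the corresponding statement for three terms.

\begin{lemma}\label{lem:triple}
Let $c(r)$ be the largest absolute value of a coefficient of $(1+s)^2(1-s)^r$. If $r$ is sufficiently large, then $0$ and $\pm(1+s)^2$ are the only $f\in\ZZ[s]$ of degree $\le2$ for which all coefficients of $f\cdot(1-s)^r$ are $\ge-c(r)$.
\end{lemma}

\begin{proof}
Write $f=A(1-s)^2+B(1-s^2)+C(1+s)^2$ with $A,B,C\in\frac14\ZZ$. Set $\nu=r+2$ and $x_j=(\nu-2j)/\sqrt\nu$. Expanding, one finds that the coefficient of $s^j$ in $f\cdot(1-s)^r$ is
$$
\frac{(-1)^j}{\nu}\binom\nu j\psi(x_j),\qquad
\psi(x)=\nu A+\sqrt\nu\,Bx+\frac{\nu}{\nu-1}\,C\,(x^2-1).
$$
Let $b=\max_j\binom\nu j$. As $\nu\to\infty$, the ratio $\binom\nu j/b$ is $e^{-x_j^2/2}+o(1)$, uniformly for bounded $x_j$, and it is $O(e^{-x_j^2/4})$ uniformly in $j$. The function $|x^2-1|e^{-x^2/2}$ has maximum $1$, so $c(r)=(1+o(1))\,b/\nu$. The hypothesis on $f$ therefore gives
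\begin{equation}\label{eq:psi}
(-1)^j\psi(x_j)\ge-(1+o(1))\,e^{x_j^2/2}\ge-8\qquad\text{for }|x_j|\le2 .
\end{equation}
By continuity, the interval between two consecutive such $x_j$ contains an $x$ with $|\psi(x)|\le8$. We interpolate at three such arguments close to $-1$, $0$ and $1$, and see that the coefficients of $\psi$ are bounded independently of $\nu$ and $f$. Hence $A=B=0$ for large $\nu$. Then $C$ is an integer, and \eqref{eq:psi} for two consecutive $x_j$ close to $0$ yields $|C|\le1+o(1)$.
\end{proof}

\begin{definition}
A \emph{segment} is a line of order $m\ge r+3$ and capacity $c(r)$ with three distinguished points $a+\ZZ$, $a+\frac1m+\ZZ$, $a+\frac2m+\ZZ$, its \emph{ports}. A \emph{state} of the segment is a finitely supported sequence $\delta$ with $\Delta^r\delta\ge-c(r)$ that vanishes outside the ports. The \emph{value} of a port is the restriction of $\delta$ to it.
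\end{definition}

A \emph{signal} at a point is a finitely supported function with values in $\{0,\pm1\}$ whose support consists of nonnegative elements of that point.

\begin{corollary}\label{cor:segment}
For large $r$, the states of a segment are exactly the sequences with port values
$$
Y,\qquad 2t^{1/m}Y,\qquad t^{2/m}Y,
$$
where $Y$ is a signal at the first port. All of them are tame.
\end{corollary}

\begin{proof}
Write $\delta=\sum_kt^{a+k}f_k(s)$ with $\deg f_k\le2$. As $r+2<m$, the terms $t^{a+k}f_k(s)(1-s)^r$ have disjoint supports. So Lemma \ref{lem:triple} applies to each $f_k$.
\end{proof}

Segments carry only bounded values. The second device must store arbitrarily large integers.

\begin{definition}
A \emph{counter} consists of the lines
$$
\ell_*=\tfrac16\ZZ,\qquad \ell_0=\tfrac17\ZZ,\qquad \ell_1=\tfrac12+\tfrac17\ZZ,
$$
each of capacity $8$. Its \emph{ports} are the points $\ell_*\cap\ell_0=\ZZ$ and $\ell_*\cap\ell_1=\frac12+\ZZ$. The \emph{value} of a triple $\delta=(\delta_*,\delta_0,\delta_1)$ of sequences on these lines is the restriction of $\delta_*+\delta_0+\delta_1$ to $\frac12\ZZ$. Its restrictions to the two ports are the port values. A \emph{state} is a triple of finitely supported sequences with $\Delta^r\delta\ge-8$.
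\end{definition}

\begin{center}
\begin{tikzpicture}[x=10cm,y=0.8cm]
\foreach \h in {0,1,2} \draw[dotted] (0,\h)--(1,\h);
\foreach \j in {0,...,7} \fill ({\j/7},2) circle (2pt);
\foreach \j in {0,...,6} \fill ({\j/6},1) circle (2pt);
\foreach \j in {0,...,6} \fill ({1/14+\j/7},0) circle (2pt);
\draw[thick] (0,1)--(0,2) (1,1)--(1,2) (0.5,0)--(0.5,1);
\node[left] at (-0.02,2) {$\ell_0$};
\node[left] at (-0.02,1) {$\ell_*$};
\node[left] at (-0.02,0) {$\ell_1$};
\end{tikzpicture}

{\small A counter between the degrees $0$ and $1$. The bars mark the ports.}
\end{center}
\medskip

The next proposition is the heart of the paper. It says that a counter cannot move by itself. Note that the sequences need not have finite support.

\begin{proposition}\label{prop:rigid}
Let $r$ be sufficiently large. If a triple $\delta$ of sequences on $\ell_*,\ell_0,\ell_1$ has value $0$ and satisfies $\Delta^r\delta\ge-16$, then $\delta=0$.
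\end{proposition}

\begin{proof}
Assume that there is a counterexample for each $r$ in an infinite set. After translation by an integer, each of them is nonzero somewhere in $[0,1)$. All asymptotic statements below refer to $r\to\infty$ in this set, with the other indices fixed. Put
$$
E_j=\binom{r+j-1}{j},\qquad E'_j=E_0+\dots+E_j=\binom{r+j}{j}.
$$
Then $E_j\sim E'_j\sim r^j/j!$. The ratio $E_{j+1}/E_j=(r+j)/(j+1)$ is at most $r$ and decreases with $j$.

Let $y_0,y_1,\dots$ be the successive values of $\delta_*$ on $\ell_*\cap[0,\infty)$, and $v^i_0,v^i_1,\dots$ those of $\delta_i$ on $\ell_i\cap[0,\infty)$. By hypothesis
$$
y_m=\sum_{l=0}^m\alpha_lE_{m-l},\qquad v^i_j=\sum_{l=0}^j\gamma^i_lE_{j-l}
$$
with integers $\alpha_l,\gamma^i_l\ge-16$, and
\begin{equation}\label{eq:cross}
y_{3k}=-v^i_{\lfloor7k/2\rfloor}\qquad\text{for }k\equiv i\pmod 2 .
\end{equation}

\emph{Step 1: each $\gamma^i_l$ is bounded independently of $r$.} Choose $k\equiv i$ such that $j=\lfloor7k/2\rfloor$ satisfies $r+l\le j<r+l+7$. By \eqref{eq:cross} we have $v^i_j\le16E'_{3k}\le16E'_j$. Hence
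$$
(\gamma^i_l+16)E_{j-l}\le v^i_j+16E'_j\le32E'_j\le32(l+9)E_j\le32(l+9)2^lE_{j-l}.
$$
Here we have used that $E'_j/E_j=(r+j)/r$, and that $E_{h+1}\le2E_h$ for $h\ge r$.

Passing to a diagonal subsequence, we may assume that every $\gamma^i_l$ is eventually constant as a function of $r$. Call $\ell_i$ \emph{active} if one of the limits of the $\gamma^i_l$ is nonzero. In this case let $-a_i$ be the first nonzero limit, and $l_i$ its index. For large $k\equiv i$ we then have
\begin{equation}\label{eq:asym}
y_{3k}\sim a_i\,\frac{r^{j_k}}{j_k!},\qquad j_k=\lfloor7k/2\rfloor-l_i>3k .
\end{equation}
If $\ell_i$ is not active, then each $v^i_j$ is eventually $0$, and so is each $y_{3k}$ with $k\equiv i$.

\emph{Step 2: at least one of $\ell_0,\ell_1$ is active.} Suppose not. By our normalization, the first nonzero $y_m$ has $m<6$ for large $r$, and we may assume that $m$ does not depend on $r$. Put $a=-y_m=-\alpha_m$, so that $0\neq a\le16$. For $J\ge1$ consider
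$$
w_J=\sum_{l=1}^J(\alpha_{m+l}+16)E_{J-l}=y_{m+J}+aE_J+16E'_{J-1}.
$$
Fix $J$ with $3\mid m+J$. Then $y_{m+J}=y_{m+J+3}=0$ for large $r$. Since $w_J\ge0$, we get $a>0$, and therefore
$$
\frac{w_{J+3}}{w_J}\sim\frac{r^3}{(J+1)(J+2)(J+3)}.
$$
But a termwise comparison of the defining sums shows that
$$
\frac{w_{J+3}}{w_J}\ge\frac{E_{J+2}}{E_{J-1}}\sim\frac{r^3}{J(J+1)(J+2)},
$$
a contradiction.

\emph{Step 3: comparison of growth.} Put $z_m=y_m+16E'_m=\sum_{l\le m}(\alpha_l+16)E_{m-l}$, and let $m\ge6$. The terms with $l\le m-6$ contribute at most $r^6z_{m-6}$ to $z_m$. Each of the other terms is multiplied by at least $(r/8)^3$ when $m$ is replaced by $m+3$. Since all terms are nonnegative,
\begin{equation}\label{eq:growth}
z_{m+3}\ge(r/8)^3\,(z_m-r^6z_{m-6}).
\end{equation}
Let $\ell_i$ be active and let $k\equiv i$ be large. By \eqref{eq:asym} we have $z_{3k}\sim a_ir^{j_k}/j_k!$, and in particular $a_i>0$. As $j_{k-2}=j_k-7$, the term $r^6z_{3k-6}$ is of lower order than $z_{3k}$. So \eqref{eq:growth} gives
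$$
z_{3k+3}\ge(1+o(1))\,\frac{a_i\,r^{j_k+3}}{512\,j_k!}.
$$
Since $j_k+3>3k+3$, the term $y_{3k+3}$ is not eventually $0$. Hence both lines are active, and \eqref{eq:asym} for $k+1$ shows that $j_{k+1}\ge j_k+3$. Equality would imply
$$
512\,a_{1-i}\ge a_i(j_k+1)(j_k+2)(j_k+3),
$$
which is false for large $k$. Thus $j_{k+1}\ge j_k+4$ for all large $k$ of either parity. This contradicts $j_{k+2}=j_k+7$.
\end{proof}

On the other hand, a counter can be moved from outside. For this we use products of the kind familiar from the Prouhet--Tarry--Escott problem.

\begin{lemma}\label{lem:pulse}
Let $g$ be a polynomial of degree $<r$ that takes integer values on a line $\ell$. Then there is a sequence $\beta$ on $\ell$ with $|\Delta^r\beta|\le1$ that eventually agrees with $g$.
\end{lemma}

\begin{proof}
The restriction of $g$ to $\ell\cap[0,\infty)$ has the form $t^aQ(s)/(1-s)^r$ with $Q\in\ZZ[s]$. It is enough to find a polynomial with coefficients in $\{0,\pm1\}$ that is congruent to $Q$ modulo $(1-s)^r$.

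Suppose that we have one modulo $(1-s)^k$. For $b=2,3$ and any $j\ge0$, the polynomial $s^j\prod_{i=0}^{k-1}(1-s^{b^i})$ has coefficients in $\{0,\pm1\}$, and it is congruent to $b^{k(k-1)/2}(1-s)^k$ modulo $(1-s)^{k+1}$. The two numbers $b^{k(k-1)/2}$ are coprime. So we reach a congruence modulo $(1-s)^{k+1}$ by adding and subtracting such polynomials. The exponents $j$ are chosen so that all supports are disjoint.
\end{proof}

Let $\|F\|$ denote the sum of the absolute values of the coefficients of $F$.

\begin{corollary}\label{cor:counter}
For large $r$ there is $P\in\ZZ[t^{1/2}]$ with the following property. If $F\in\ZZ[t]$ and $\|F\|\le8$, then the counter has a state of value $FP$ if and only if $(1-t)^3$ divides $F$. Such a state is tame.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:pulse} there is a triple $\beta$ with $|\Delta^r\beta|\le1$ that eventually equals $-(42u)^2$ on $\ell_*$, and $(42u)^2$ on $\ell_0$ and $\ell_1$. Its value $P$ has finite support. The triple $F\beta$ has value $FP$, and $|\Delta^r(F\beta)|\le8$. If $\delta$ is a state of value $FP$, then $\delta-F\beta=0$ by Proposition \ref{prop:rigid}.

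So a state exists if and only if $F\beta$ has finite support. For $F=\sum f_kt^k$ this means that $\sum_kf_k(u-k)^2$ is the zero polynomial. Equivalently $\sum f_k=\sum kf_k=\sum k^2f_k=0$, that is, $(1-t)^3\mid F$.
\end{proof}

\section{Circuits}\label{sect:circ}

From now on $r\ge r_0$, where $r_0$ is so large that the results of Section \ref{sect:rigid} apply. We fix a prime $p>\max(r,7)$.

Lines in $\QQ$ cannot be made to meet in an arbitrary pattern. We first ignore this restriction, and then show how to get around it.

\begin{definition}
A \emph{circuit} consists of a finite family of \emph{parts}, and of pairwise disjoint nonempty sets of their ports, the \emph{junctions}. Each part is a copy of the counter or of a segment on the line $\frac1{4p}\ZZ$. Different parts are regarded as disjoint. The ports in a junction must be copies of the same point, and at most one of them may belong to a counter.

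An \emph{input} assigns to each junction $J$ a finitely supported function $\eps_J$ with values in $\NN$ on the nonnegative elements of its point. A \emph{state} for this input is a choice of states of all parts such that the values of the ports in each $J$ add up to $\eps_J$. It is \emph{tame} if the states of the parts are tame.
\end{definition}

\begin{proposition}\label{prop:circuit}
For every circuit there are a network and rational numbers $\eta_J\ge0$ such that, for every input, $\eps=\sum_Jt^{\eta_J}\eps_J$ is a source and the following hold.
\begin{itemize}
\item[(a)] If the circuit has a tame state, then the network has a tame $\eps$-state.
\item[(b)] If the network has an $\eps$-state that vanishes in degrees $>D$, then the circuit has a state that vanishes in degrees $>D$.
\end{itemize}
\end{proposition}

\begin{proof}
In every junction we choose one port as the \emph{hub}; if a port of a counter is present, we choose that one. For each of the other ports in the junction we introduce two \emph{links} from this port to the hub. The two ends of a link belong to different parts, since the ports of one part are different points.

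Let $I$ be the set of all parts and links, and let $L_0=84p$. Choose distinct primes $\pi_i>6L_0$ for $i\in I$, and put $e_i=1/\pi_i$. Every element of $\frac1{L_0}\ZZ+\sum_i\ZZ e_i$ has a unique representation
$$
a+\sum_{i\in I}\xi_ie_i,\qquad a\in\tfrac1{L_0}\ZZ,\quad \xi_i\in\{0,\dots,\pi_i-1\}.
$$
The elements with a given vector $\xi$ form a \emph{sheet}.

\emph{The network.} Each part $v$ is translated by $2e_v$, so that it has a sheet of its own. Let $\lambda$ be a link from a port of the part $v$ to a hub in the part $w$, both copies of $a+\ZZ$. Consider the path of points represented by
\begin{equation}\label{eq:path}
\begin{gathered}
a+2e_v,\qquad a+2e_v+2e_\lambda,\qquad a+2e_v+2e_\lambda+2e_w,\\
a+2e_\lambda+2e_w,\qquad a+2e_w .
\end{gathered}
\end{equation}
For any two consecutive points of the path we add the segment that has them as its outer ports. These four segments have orders $\pi_\lambda,\pi_w,\pi_v,\pi_\lambda$.

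Let $\cL$ consist of all lines so obtained, with their capacities. The free points are the ports of parts that belong to no junction, the middle ports of the segments of the links, and the points of the counters other than their ports. We set $\eta_J=2e_w$, where $w$ is the part that contains the hub of $J$.

\emph{Incidences.} All points on the lines of a link $\lambda$ have the same $a$ modulo $\ZZ$, and they have $\xi_\mu=0$ for all other links $\mu$. Except for the two ends of the path, they have $\xi_\lambda\ne0$. It follows that the lines of $\cL$ are distinct, and that the lines of $\lambda$ meet the remaining lines only at the two ends. Moreover, a sheet that belongs to no part contains at most one point of $|\cL|$, and the sheet of a part contains only the points of that part. A point with $\xi_i\notin\{0,2\}$ can lie only on a line of order $\pi_i$, and hence on at most one line of $\cL$. So the four lines of a link meet each other only in the three inner points of \eqref{eq:path}, each of which lies on exactly two of them. In particular every line has a point on no other line.

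\emph{Condition} (A1). A line of order $\pi_i$ in $|\cL|$ has a point with $\xi_i=1$. So it meets a member of $\cL$ of the same order, and equals it. A line of order $6$, $7$ or $4p$ in $|\cL|$ lies in a single sheet, which must be the sheet of a part. Now $\frac1{4p}\ZZ$ contains no line of order $6$ or $7$, and $\ell_*\cup\ell_0\cup\ell_1\subset\frac1{42}\ZZ$ contains none of order $4p$. Lines of orders $6$ and $7$ have at most one point in common. Hence a line of order $6$ or $7$ other than $\ell_*,\ell_0,\ell_1$ has at most two points in $\ell_*\cup\ell_0\cup\ell_1$. Thus (A1) holds, and we have a network.

\emph{States.} The points of a segment other than its ports are not free and lie on no other line. So an $\eps$-state restricts to a state of every part and of every segment of a link. By Corollary \ref{cor:segment} and the equations at the inner points of \eqref{eq:path}, the four segments of a link carry the translates of $Y,-Y,Y,-Y$, where $Y$ is a signal at $a+\ZZ$. Every signal $Y$ is possible. Here we use that the translations in \eqref{eq:path} lie in $[0,1/L_0)$, so that they do not affect the nonnegativity of elements of $\frac1{L_0}\ZZ$.

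Thus, up to translation, a link contributes an arbitrary signal $Y$ to the equation at its port and $-Y$ to the equation at its hub. The sum of the equations at all ports of a junction is the equation of that junction. This proves (b). Conversely, in a state of the circuit the value of a port other than a hub has coefficients in $[-2,2]$. It is therefore a sum of two signals and can be cancelled by the two links. Then the equation at the hub holds as well. This proves (a).
\end{proof}

It remains to see that a signal can be used as often as we like. A port is \emph{unused} if it belongs to no junction.

\begin{lemma}\label{lem:copy}
Let $Y$ denote the value of an unused outer port of a segment in a circuit. By adding segments, and junctions with input $0$, one can produce unused ports with any prescribed finite list of values of the forms
$$
Y\qquad\text{and}\qquad\pm t^bY,\quad b\in\tfrac1{2p}\NN,\ b>0 .
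$$
Every state of the old circuit extends uniquely to the new one.
\end{lemma}

\begin{proof}
Add two segments whose first ports are copies of the given point, and denote their signals by $Y'$ and $Y''$. Form one junction from the given port and the first port of the first new segment, and another one from the two middle ports. By Corollary \ref{cor:segment} their equations say exactly that $Y'=-Y$ and $Y''=Y$. Three outer ports remain unused, and their values are $Y$, $t^{1/(2p)}Y$ and $-t^{1/(2p)}Y$. Now iterate.
\end{proof}

\section{Noncomputability of Hilbert depth}\label{sect:main}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma} in the following form: for every recursively enumerable set $A\subset\NN$ there are nonzero polynomials $P_1,P_2$ with coefficients in $\NN$ such that $k\in A$ if and only if $P_1(k,x)=P_2(k,x)$ for some tuple $x$ of natural numbers.

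We introduce new unknowns for the intermediate results in the evaluation of $P_1$ and $P_2$. This gives a finite system $\Sigma$ of conditions
\begin{equation}\label{eq:system}
a_i=1,\qquad a_i=a_j,\qquad (a_g,a_h)=(a_i+a_j,\;a_ia_j)
\end{equation}
on unknowns $a_0,\dots,a_q\in\NN$. It has a solution with $a_0=k$ if and only if $k\in A$.

\begin{theorem}\label{thm:main}
Let $r\ge r_0$, and let $A\subset\NN$ be recursively enumerable. Then there are a positively $\ZZ$-graded polynomial ring $R$ over $K$, an $R$-module $M$ and integers $b\ge0$, $L>0$ such that for all $k\in\NN$ and $M_k=M\oplus K(-b-kL)$ the following are equivalent:
\begin{itemize}
\item[(a)] $k\in A$;
\item[(b)] $\decHdepth M_k\ge r$;
\item[(c)] $\Hdepth M_k\ge r$.
\end{itemize}
The module $M$ is a direct sum of retracts of $R$, shifted to nonnegative degrees, each of which involves variables of only one degree. The degrees and shifts do not depend on $K$.
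\end{theorem}

\begin{proof}
We build a circuit from $\Sigma$. Take one segment with first port $\ZZ$ for each of the symbols $U$ and $V_i,W_i,Y_i$, $i=0,\dots,q$. The signals of these segments, denoted by the same symbols, are polynomials in $t$ with coefficients in $\{0,\pm1\}$.

Any homogeneous $\ZZ[t]$-linear equation between the signals can be imposed. Indeed, we multiply it by $t$, produce a port for each term by Lemma \ref{lem:copy}, and collect these ports in a junction with input $0$. We also form two junctions consisting of a single port, with values $U$ and $Y_0$. They receive the inputs $1$ and $t^k$, and all other inputs are $0$. So $U=1$ and $Y_0=t^k$ in every state.

First we impose
$$
(1-t)V_i+Y_i=U,\qquad W_i=V_i-Y_i .
$$
For the coefficients $v_j$ of $V_i$ and $y_j$ of $Y_i$ this means $v_j+y_j=v_{j-1}$ and $|v_j-y_j|\le1$, where $v_{-1}=1$. If $v_{j-1}=1$, then $(v_j,y_j)$ is $(1,0)$ or $(0,1)$. If $v_{j-1}=0$, then $v_j=y_j=0$. Since $V_i$ is a polynomial, the solutions are exactly those with
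$$
Y_i=t^{a_i},\qquad V_i=1+t+\dots+t^{a_i-1},\qquad a_i\in\NN .
$$

The conditions $a_i=1$ and $a_i=a_j$ of $\Sigma$ are imposed by the equations $Y_i=tU$ and $Y_i=Y_j$. For a condition of the third kind in \eqref{eq:system} put
$$
F=Y_g+U-Y_i-Y_j-(t-1)(Y_h-U).
$$
Then $\|F\|\le8$ in every state. With $t=1+z$ we have, modulo $z^3$,
$$
F\equiv(a_g-a_i-a_j)\,z+\left(\binom{a_g}2-\binom{a_i}2-\binom{a_j}2-a_h\right)z^2 .
$$
So the condition holds if and only if $(1-t)^3\mid F$. We add a counter for it. With $P$ from Corollary \ref{cor:counter}, the expression $-tFP$ is a sum of terms $\pm t^cY$, where $Y$ is one of our signals and $c$ is a positive element of $\frac12\NN$. We produce a port for each term and put it into a junction with the matching port of the counter. These two junctions say that the counter has value $tFP$. By Corollary \ref{cor:counter} this is possible exactly if $(1-t)^3\mid F$.

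The circuit does not depend on $k$. Each of its states for the given input is tame and has $Y_i=t^{a_i}$ for a solution of $\Sigma$ with $a_0=k$. Conversely, every such solution comes from a state.

Proposition \ref{prop:circuit} turns the circuit into a network with source $\eps=t^{\eta}+t^{\eta'+k}$, and Proposition \ref{prop:network} turns the network into a module. Let $M$ be the direct sum of this module and $K(-\eta)$. Multiply all degrees by a common denominator $L$, and set $b=L\eta'$. The parts (a) of the two propositions give (a) $\Rightarrow$ (b), and their parts (b) give (c) $\Rightarrow$ (a). Finally, (b) $\Rightarrow$ (c) is trivial.
\end{proof}

Choosing for $A$ a set that is not recursive, we obtain:

\begin{corollary}
There is a positively $\ZZ$-graded polynomial ring over which neither $\Hdepth$ nor $\decHdepth$ can be computed from the Hilbert series, or from a presentation of the module.
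\end{corollary}

Most of the literature on Hilbert depth and Stanley depth deals with monomial ideals. Restricting the input to them does not help, even if the ideal is fixed.

\begin{theorem}\label{thm:monomial}
Let $r\ge r_0$, and let $A\subset\NN$ be recursively enumerable. Then there are an ideal $I\subset S=K[X_1,\dots,X_n]$ generated by quadratic monomials, and positive integers $d_1,\dots,d_{n-1},b',L'$, with the following property. For $k\in\NN$ and the grading
$$
\deg X_i=d_i\quad(i<n),\qquad \deg X_n=b'+kL',
$$
each of the inequalities $\Hdepth S/I\ge r$ and $\decHdepth S/I\ge r$ is equivalent to $k\in A$.
\end{theorem}

\begin{proof}
Take $R$ and $M_k$ from Theorem \ref{thm:main}, and multiply all degrees by $4$. Write $M_k=\bigoplus_{j=1}^g(R/\mathfrak q_j)(-u_j)$, where the ideals $\mathfrak q_j$ are generated by variables and only $u_g$ depends on $k$. Let $I_0\subset R$ be generated by the products of two variables of different degrees. Put
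$$
S=R[Z_1,\dots,Z_g],\qquad \deg Z_j=u_j+1,
$$
and let $I$ be generated by $I_0$, all $Z_iZ_j$ and all $\mathfrak q_jZ_j$. Since $I_0\subset\mathfrak q_j$, there is an isomorphism of $R$-modules
$$
S/I\cong R/I_0\oplus M_k(-1).
$$
The two summands live in the degrees $\equiv0$ and $\equiv1$ modulo $4$, respectively.

Let $N$ be an $S$-module of depth $\ge r$ with the Hilbert series of $S/I$. For degree reasons the products $Z_iZ_j$ annihilate $N$. So $N$ is finite over $R$, of the same depth. Its part in degrees $\equiv1$ modulo $4$ is a direct summand over $R$. Hence $\Hdepth M_k\ge r$, and $k\in A$.

Conversely, let $k\in A$. Then $\decHdepth M_k\ge r$, and it is enough to show the same for $R/I_0$. Its Hilbert series is the sum of one series $(1-s)^{-2r-1}$ and several series $(1-s)^{-2r-1}-1$, where $s=t^d$ and $d$ runs through the degrees of the variables of $R$. Now
$$
(1-s)^r\bigl((1-s)^{-2r-1}-1\bigr)=\sum_{j\ge0}\left(\binom{r+j}{j}-(-1)^j\binom rj\right)s^j
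$$
has nonnegative coefficients. The proof of (c) $\Rightarrow$ (b) in Proposition \ref{prop:lines} therefore gives a Hilbert decomposition of depth $\ge r$.
\end{proof}

It was observed in \cite{BMU} that a module of maximal depth for a given Hilbert series may have to exceed the minimal regularity. Here $\reg N=\max\{i+j:H^i_\mm(N)_j\ne0\}$. For general positive gradings the excess is beyond every computable bound.

\begin{corollary}
In Theorem \ref{thm:main} let $A$ be not recursive, and for $k\in A$ put
$$
\rho(k)=\min\{\reg N: H_N=H_{M_k},\ \depth N=\Hdepth M_k\}.
$$
Then $\reg M_k=b+kL$ for large $k$, but no computable function $f:\NN\to\NN$ satisfies $\rho(k)\le f(k)$ for all $k\in A$.
\end{corollary}

\begin{proof}
The first assertion is clear. Suppose that $f$ exists, and let $k\in A$. A module $N$ that attains $\rho(k)$ has $\depth N\ge r$ and $a^*(N)\le\reg N\le f(k)$. By the parts (b) of Propositions \ref{prop:network} and \ref{prop:circuit}, the circuit has a state that vanishes in degrees $>f(k)$. So $\Sigma$ has a solution with $a_0=k$ and all $a_i\le f(k)$. A finite search would then decide membership in $A$.
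\end{proof}

\begin{remark}
(a) One can enumerate all Hilbert decompositions, so the condition $\decHdepth M\ge r$ is recursively enumerable. Thus for $r\ge r_0$ the sets of the form $\{k:\decHdepth(M\oplus K(-b-kL))\ge r\}$ are exactly the recursively enumerable sets.

(b) The proof of Proposition \ref{prop:rigid} gives no value for the absolute constant $r_0$, and our construction does not cover small $r$. In particular it leaves open whether the condition $\Hdepth M>0$, characterized in \cite{MU} for two variables, is decidable in general.
\end{remark}

\end{document}
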